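\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\def\R{{\mathbf R}}
\def\AAA{{\mathcal A}}
\def\dokaz{\noindent{\bf Proof. }}
\def\edokaz{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title[Sublinear Higson corona and Lipschitz perturbations]
{Sublinear Higson corona and Lipschitz perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a result of Cencelj, Dydak, Smrekar and
Vavpeti\v c:

\begin{Thm*}
The sublinear Higson corona of a proper metric space $X$ has dimension at
most $m\ge 0$ if and only if every norm-preserving asymptotically Lipschitz
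function from a subset of $X$ to $\R^{m+1}$ has a norm-preserving
asymptotically Lipschitz extension over $X$.
\end{Thm*}

The tools are McShane's formula and the radial projection onto a ball.
Each implication comes from an explicit formula on $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dranishnikov \cite[Theorem 6.6]{Dr} described the dimension of the Higson
corona by extensions of proper asymptotically Lipschitz functions with
values in euclidean spaces. For the sublinear Higson corona $\nu_L(X)$ of
Dranishnikov and Smith \cite{DS}, the corresponding description is the main
result of \cite{CDSV}:

\begin{Thm}[Cencelj-Dydak-Smrekar-Vavpeti\v c]\label{Main}
For a proper metric space $X$ and an integer $m\ge 0$ the following are
equivalent:
\begin{itemize}
\item[a.] $\dim(\nu_L(X))\le m$.
\item[b.] For every $A\subset X$, every norm-preserving asymptotically
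Lipschitz function $f\colon A\to\R^{m+1}$ is the restriction of a
norm-preserving asymptotically Lipschitz function $g\colon X\to\R^{m+1}$.
\end{itemize}
\end{Thm}

Here $X$ has a base-point $x_0$, we write $|x|=d(x,x_0)$, and $f$ is
{\it norm-preserving} when $|f(x)|=|x|$ throughout its domain. So for
unbounded $X$ the dimension of $\nu_L(X)$ is the least $m$ satisfying b),
and it is infinite if there is no such $m$. For bounded $X$ the corona is
empty and both conditions always hold.

The proof in \cite{CDSV}, the only one known to us, rests on a dozen
auxiliary statements. It replaces $X$ by a discrete net and compares the
two coronas, pastes extensions over annuli, replaces $\R^{m+1}$ by the open
cone over the boundary of a simplex, and estimates partitions of unity.
None of these steps occurs below. They are avoided by working with vectors
instead of points of a sphere, and by detecting dimension through the
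removal of zeros. An asymptotically Lipschitz $F\colon X\to\R^{m+1}$ has a
boundary value $\partial F=\lim F(x)/|x|$ on $\nu_L(X)$, and boundary
values are dense among continuous maps. Hence a) says that $F$ can be
slightly perturbed to a function $G$ with $\partial G$ nowhere zero. One
formula turns such a perturbation into an extension, and another turns an
extension into a perturbation.

The ingredients have a history. The existence and density of boundary
values are known in substance: see \cite[2.8 and 2.11]{DS} and
\cite[4.4 and 4.7]{CDSV}, as well as \cite{Fu}, where a statement of this
kind serves to define the corona. We prove both facts directly, from the
formula of McShane \cite{McS}. The use of that formula for approximation as
well as extension is classical (see \cite{Gu}). Starting from an
unconstrained extension and repairing it with the help of the corona is
also the plan of \cite{CDSV} and, for the usual Higson corona, of
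\cite{RZ}. Reading dimension from nowhere vanishing tuples of functions,
and passing to a dense class of functions, are familiar ideas from the
theory of stable rank \cite{Va,Ri,Ba}. Our contribution is the shorter
route to \ref{Main}. It uses no result of \cite{CDSV} or \cite{DS}, and it
quotes a single textbook theorem of dimension theory (\ref{Classical}).

\section{Lipschitz functions and truncation}

A function $f\colon A\to\R^k$, $A\subset X$, is {\it asymptotically
Lipschitz} when some constants $\lambda,M\ge 0$ satisfy
$|f(x)-f(y)|\le\lambda\, d(x,y)+M$ for all $x,y\in A$. Such a function need
not be continuous, and it stays asymptotically Lipschitz after a bounded
function is added to it.

\begin{Prop}\label{McShane}
Let $A\subset X$, $\lambda\ge 0$, and let $f,e\colon A\to\R$ satisfy
$$|f(a)-f(b)|\le\lambda\, d(a,b)+e(a)\qquad\text{for all }a,b\in A.$$
Then some $\lambda$-Lipschitz $F\colon X\to\R$ satisfies $|F-f|\le e$
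on $A$.
\end{Prop}
\dokaz We may assume $A\ne\emptyset$. Put
$$F(x)=\inf_{b\in A}\big(f(b)+\lambda\, d(x,b)\big).$$
For $a\in A$ the hypothesis gives $F(a)\ge f(a)-e(a)$, and the choice $b=a$
gives $F(a)\le f(a)$. An infimum of $\lambda$-Lipschitz functions that is
finite at one point is finite everywhere and $\lambda$-Lipschitz.
\edokaz

\begin{Cor}\label{FreeExtension}
An asymptotically Lipschitz $f\colon A\to\R^k$ differs by a bounded
function from the restriction of a Lipschitz $F\colon X\to\R^k$. In
particular, $f$ has an asymptotically Lipschitz extension over $X$.
\end{Cor}
\dokaz Apply \ref{McShane} to each coordinate, with $e$ constant. To get an
extension, reset $F$ to be $f$ on $A$.
\edokaz

The {\it truncation} of $v\in\R^k$ at radius $r\ge 0$ is
$$T(r,v)=\begin{cases} v&\text{if }|v|\le r,\\
r\, v/|v|&\text{if }|v|>r.\end{cases}$$
It is a non-negative multiple of $v$, of norm $\min(r,|v|)$.

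\begin{Prop}\label{Truncation}
$|T(r,v)-T(s,w)|\le |v-w|+|r-s|$. Consequently, if $r\colon A\to[0,\infty)$
and $F\colon A\to\R^k$ are asymptotically Lipschitz, then so is
$x\mapsto T(r(x),F(x))$.
\end{Prop}
\dokaz $T(r,\cdot)$ is the nearest-point projection onto a closed ball of
euclidean space, so $|T(r,v)-T(r,w)|\le|v-w|$. The points $T(r,w)$ and
$T(s,w)$ lie on one ray from $0$ and their norms differ by at most $|r-s|$.
\edokaz

\section{Sublinear coarse structure and boundary values}

\begin{Def}\label{HigsonDef}
Call a continuous $u\colon X\to\R$ {\it Higson sublinear} if for every
$\epsilon>0$ there are $\delta,R>0$ such that $|u(x)-u(y)|\le\epsilon$
whenever $|x|\ge R$ and $d(x,y)\le\delta|x|$.
\end{Def}

\begin{Rem}
This agrees with \cite[Definition 4.3]{CDSV}, which asks that
$u(x_n)-u(y_n)\to 0$ whenever $x_n,y_n\to\infty$ and
$d(x_n,y_n)\le s(|x_n|)$ for a continuous $s\ge0$ with $s(t)/t\to 0$.
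Clearly \ref{HigsonDef} implies that condition. If \ref{HigsonDef} fails
for some $\epsilon$, choose $x_n,y_n$ ($n\ge 2$) with $|x_n|\ge n$,
$d(x_n,y_n)\le|x_n|/n$ and $|u(x_n)-u(y_n)|>\epsilon$. Then that condition
fails for $s(t)=\sup_n\min(t,|x_n|)/n$.
\end{Rem}

Let $X$ be proper. By definition, $h_L(X)$ is the compactification of $X$
over which a bounded continuous real function extends exactly when it is
Higson sublinear, and $\nu_L(X)=h_L(X)\setminus X$. Closed balls of $X$ are
compact, and compact subsets of $X$ are bounded. Therefore:
\begin{itemize}
\item[(i)] $\nu_L(X)$ is compact;
\item[(ii)] $|x|\to\infty$ as $x\in X$ tends to a point of $\nu_L(X)$;
\item[(iii)] the closure in $h_L(X)$ of an unbounded subset of $X$ meets
$\nu_L(X)$.
\end{itemize}

\begin{Prop}\label{Boundary}
If $F\colon X\to\R^k$ is asymptotically Lipschitz, then
$$\partial F(p)=\lim_{X\ni x\to p}\frac{F(x)}{|x|}$$
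exists for all $p\in\nu_L(X)$, and $\partial F\colon\nu_L(X)\to\R^k$ is
continuous.
\end{Prop}
\dokaz We may assume $k=1$. By (ii), adding a bounded function to $F$ does
not affect the limit, so by \ref{FreeExtension} we may assume $F$ is
$\lambda$-Lipschitz. Then $u(x)=F(x)/(1+|x|)$ is continuous and bounded,
say $|u|\le C$, and
$$(1+|x|)\,|u(x)-u(y)|=\big|F(x)-F(y)+(|y|-|x|)\,u(y)\big|
\le(\lambda+C)\,d(x,y).$$
So $u$ is Higson sublinear and extends continuously over $h_L(X)$. By (ii),
the restriction of the extension to $\nu_L(X)$ is $\partial F$.
\edokaz

The operator $\partial$ is linear. By (iii), if $|\partial F|<c$ on
$\nu_L(X)$, then $|F(x)|<c|x|$ outside a bounded set. The same holds with
both inequalities reversed.

\begin{Prop}\label{Density}
Every continuous $u\colon\nu_L(X)\to\R^k$ is a uniform limit of boundary
values of Lipschitz functions $X\to\R^k$.
\end{Prop}
\dokaz We may assume $k=1$. By the Tietze theorem extend $u$ over $h_L(X)$,
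and let $|u|\le C$. Given $\epsilon>0$, take $\delta$ and $R$ from
\ref{HigsonDef} and put $A=\{x\in X\mid |x|\ge R\}$. For $a,b\in A$ we have
$$|a|\,|u(a)-u(b)|\le\epsilon|a|+\frac{2C}{\delta}\,d(a,b),$$
because the first summand is a bound if $d(a,b)\le\delta|a|$ and the second
is a bound otherwise. Hence $f(a)=|a|\,u(a)$ satisfies
$$|f(a)-f(b)|\le|a|\,|u(a)-u(b)|+C\,d(a,b)
\le\Big(\frac{2C}{\delta}+C\Big)d(a,b)+\epsilon|a|.$$
By \ref{McShane} there is a Lipschitz $F\colon X\to\R$ with
$|F(a)-f(a)|\le\epsilon|a|$ on $A$. Dividing by $|a|$ and passing to the
limit gives $|\partial F-u|\le\epsilon$ on $\nu_L(X)$.
\edokaz

\section{Dimension of sublinear Higson corona}

We use the following classical description of covering dimension
\cite[Proposition 3.3.2]{Pe} (see also \ref{Model}).

\begin{Thm}\label{Classical}
Let $K$ be a compact Hausdorff space and $m\ge0$. Then $\dim(K)\le m$ if
and only if every continuous map $K\to\R^{m+1}$ is a uniform limit of
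continuous maps without zeros.
\end{Thm}

\noindent{\bf Proof of Theorem \ref{Main}.} We may assume $X$ is unbounded.

a)$\implies$b). By \ref{FreeExtension}, extend $f$ to an asymptotically
Lipschitz $F\colon X\to\R^{m+1}$. Approximate $\partial F$ by a map without
zeros (\ref{Classical}), and approximate that map by a boundary value
(\ref{Density}). As $\nu_L(X)$ is compact, we obtain a Lipschitz
$G\colon X\to\R^{m+1}$ and $c\in(0,1]$ with $|\partial G|>2c$ and
$|\partial F-\partial G|<1/3$. So there is a bounded $B\subset X$ such that
$$|G(x)|\ge 2c|x|\quad\text{and}\quad|F(x)-G(x)|\le|x|/3
\qquad\text{for }x\notin B.$$
Define
\begin{equation}\label{ExtensionFormula}
H=G+T\big(|G|/2,\;F-G\big),\qquad g(x)=T\big(|x|,\;H(x)/c\big).
\end{equation}
Both functions are asymptotically Lipschitz by \ref{Truncation}.

If $x\notin B$, then $|H(x)|\ge|G(x)|/2\ge c|x|$, so $|g(x)|=|x|$.

If $x\in A\setminus B$, then $|F(x)|=|x|$, so
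$|G(x)|\ge 2|x|/3\ge 2|F(x)-G(x)|$. The first truncation then leaves
$F(x)-G(x)$ unchanged. Hence $H(x)=f(x)$ and $g(x)=T(|x|,f(x)/c)=f(x)$.

Finally reset $g$ to be $f$ on $A\cap B$ and $(|x|,0,\dots,0)$ on
$B\setminus A$. This adds a bounded function to $g$, and the result is the
required extension.

\smallskip
b)$\implies$a). Let $u\colon\nu_L(X)\to\R^{m+1}$ be continuous and
$\epsilon>0$. By \ref{Density} there is a Lipschitz $F\colon X\to\R^{m+1}$
with $|\partial F-u|\le\epsilon$. On the set
$$A=\{x\in X\mid |F(x)|\ge\epsilon|x|\}$$
the function $f(x)=T(|x|,F(x)/\epsilon)$ is norm-preserving, and it is
Lipschitz by \ref{Truncation}. Let $g$ be an extension of $f$ as in b), and
define
\begin{equation}\label{PerturbationFormula}
G=F+2\epsilon g.
\end{equation}
For $x\in A$ the vector $g(x)$ is a non-negative multiple of $F(x)$, so
$|G(x)|\ge|F(x)|\ge\epsilon|x|$. For $x\notin A$ we have
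$|G(x)|\ge 2\epsilon|x|-|F(x)|\ge\epsilon|x|$. Thus $\partial G$ has no
zeros. Since $|\partial g|=1$, we also have $|\partial G-u|\le 3\epsilon$.
By \ref{Classical}, $\dim(\nu_L(X))\le m$.
\edokaz

\section{Final comments}

Nothing in this section is needed for \ref{Main}.

\begin{Rem}\label{Model}
The input from dimension theory in \cite{CDSV} is Alexandroff's theorem:
$\dim(K)\le m$ if and only if maps to $S^m$ extend from closed subsets of
$K$ over $K$ \cite[Theorem 3.2.10]{En}. Ours is no stronger, as
\eqref{ExtensionFormula} and \eqref{PerturbationFormula} also derive
\ref{Classical} from that theorem. If maps to $S^m$ extend and
$u\colon K\to\R^{m+1}$ is continuous, extend $u/|u|$ from
$\{|u|\ge\epsilon\}$ to $w\colon K\to S^m$. Then $u+2\epsilon w$ has no
zeros. Conversely, given a map $w\colon Z\to S^m$ with $Z$ closed, take a
Tietze extension $u\colon K\to\R^{m+1}$ and a map $v$ without zeros such
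that $|u-v|<1/3$. Then $h=v+T(|v|/2,u-v)$ has no zeros and $h/|h|$
extends $w$.
\end{Rem}

The two companions of \ref{Main} in \cite{CDSV} come from the same
argument. The first is \cite[Corollary 6.2]{CDSV}, on Dranishnikov's
category $\tilde\AAA$. Its morphisms are the asymptotically Lipschitz
functions $f$ obeying an estimate $|f(x)|\ge\alpha|x|-\beta$ with
$\alpha,\beta>0$.

\begin{Cor}
Let $X$ be proper and $m\ge 0$. Then $\dim(\nu_L(X))\le m$ if and only if
every morphism $f\colon A\to\R^{m+1}$ of $\tilde\AAA$, with $A$ closed in
$X$, extends to a morphism $X\to\R^{m+1}$.
\end{Cor}
\dokaz Let $\dim(\nu_L(X))\le m$ and $|f(x)|\ge\alpha|x|-\beta$. Construct
$H$ as in a)$\implies$b), with $\alpha/4$ in place of $1/3$ and with $B$ so
large that $|f(x)|\ge 3\alpha|x|/4$ on $A\setminus B$. On that set
$|G(x)|\ge\alpha|x|/2\ge 2|F(x)-G(x)|$, so $H=f$ there. Also
$|H(x)|\ge c|x|$ outside $B$. Resetting $H$ to be $f$ on $A\cap B$ gives
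the extension.

Conversely, let $f$ be norm-preserving and asymptotically Lipschitz on a
closed set $A$, and let $H$ be a morphism extending $f$. For some
$c\in(0,1]$ we have $|H(x)|\ge c|x|$ outside a bounded set, so
$T(|x|,H(x)/c)$, reset on that set as before, is a norm-preserving
extension of $f$. Thus b) holds for closed $A$, which is all that
b)$\implies$a) uses.
\edokaz

Properness entered only through (i)--(iii). For an arbitrary metric space
define $h_L(X)$ as before, and let $\nu_L(X)$ be the intersection of the
closures in $h_L(X)$ of the sets $\{x\in X\mid |x|\ge R\}$, $R>0$. Then (i)
and (iii) hold by compactness. So does (ii), because $1/(1+|x|)$ is Higson
sublinear and its extension vanishes on $\nu_L(X)$. With this definition
\ref{Main} holds for every metric space. In particular we recover
\cite[Theorem 5.1]{CDSV}:

\begin{Cor}
Let $m\ge0$ and let the distances between distinct points of $X$ be bounded
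away from $0$. Then $\dim(h_L(X))\le m$ if and only if every
norm-preserving Lipschitz function from a subset of $X$ to $\R^{m+1}$ has a
norm-preserving Lipschitz extension over $X$.
\end{Cor}
\dokaz On subsets of $X$, asymptotically Lipschitz functions are Lipschitz.
As $\nu_L(X)$ is closed in $h_L(X)$, it remains to show that
$\dim(\nu_L(X))\le m$ implies $\dim(h_L(X))\le m$. Let
$u\colon h_L(X)\to\R^{m+1}$ be continuous and $\epsilon>0$. By
\ref{Classical} and the Tietze theorem there is a continuous $v$ on
$h_L(X)$ with $|u-v|\le\epsilon$ and no zeros on $\nu_L(X)$. By (i) and
(iii) there is $\eta\in(0,\epsilon]$ such that
$B=\{x\in X\mid |v(x)|<\eta\}$ is bounded. Reset $v|_X$ to be
$(\eta,0,\dots,0)$ on $B$. Since $X$ is discrete and $B$ is bounded, the
coordinates remain Higson sublinear. The extension of the new function over
$h_L(X)$ has norm at least $\eta$ and is within $3\epsilon$ of $u$. Apply
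\ref{Classical}.
\edokaz

\end{document}
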